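\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Thresholds of pure periodicity]{Thresholds of pure periodicity in Pisot beta-numeration: rational values and the finiteness property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Pisot unit $\beta$, let $\gamma(\beta)$ be the largest number in $[0,1]$ below which all positive rationals have a purely periodic $\beta$-expansion. Up to degree three, $\gamma(\beta)$ is positive exactly when $\beta$ has the finiteness property (F), and it is then irrational if $\beta$ has non-real conjugates. This paper shows that both facts fail in higher degree. In each degree $d\geq4$, infinitely many Pisot units have $\gamma(\beta)>0$ without satisfying (F). Moreover, every rational number in $(0,1)$ equals $\gamma(\beta)$ for infinitely many Pisot units of degree $66$ that satisfy (F).
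\end{abstract}

\maketitle

\section{Introduction}

Given a real base $\beta>1$, the $\beta$-expansion of $x\in[0,1)$ is the sequence of digits $\lfloor\beta T_\beta^{i-1}(x)\rfloor$, $i\geq1$, where $T_\beta(x)=\beta x \bmod 1$. If $\beta$ is a Pisot number, this sequence is ultimately periodic for every $x\in\Q(\beta)\cap[0,1)$ \cite{Ber77,Sch80}. Deciding when it is \emph{purely} periodic is more delicate, even for rational $x$. Schmidt \cite{Sch80} found that all rationals in $(0,1)$ are purely periodic when $\beta^2=n\beta+1$, while Hama and Imahashi \cite{HI97} showed that none is when $\beta^2=n\beta-1$. In general, the purely periodic points are described by the central tile of $\beta$, by results of Ito and Rao \cite{IR05} for units and of Berth\'e and Siegel \cite{BS07} for all Pisot numbers.

Following \cite{FS92}, we say that $\beta$ has the finiteness property (F) if all elements of $\Z[1/\beta]\cap[0,1)$ have a finite expansion. Akiyama \cite{Aki98} discovered that for a Pisot unit with (F), all sufficiently small positive rationals are purely periodic. The extent of this phenomenon is measured as follows.

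\begin{definition}[Function gamma]
For a Pisot unit $\beta$, let $\gamma(\beta)$ be the supremum of those $v\in[0,1]$ such that every rational number in $(0,v)$ has a purely periodic $\beta$-expansion.
\end{definition}

Akiyama, Barat, Berth\'e and Siegel \cite{ABBS08} extended this function to non-units and computed it for two quadratic numbers. They asked for explicit values in degree three or more, including the unit case, and for the algebraic nature of $\gamma(\beta)$. The quadratic case was then developed in \cite{MS14,HS18}. In higher degree, the main results are the following two theorems of Adamczewski, Frougny, Siegel and Steiner \cite{AFSS10}.
\begin{itemize}
\item A cubic Pisot unit has $\gamma(\beta)>0$ if and only if it satisfies (F), just as a quadratic one does.
\item If a cubic Pisot unit satisfies (F) and has non-real conjugates, then $\gamma(\beta)$ is irrational. This applies to the smallest Pisot number, for which $\gamma(\beta)$ is within $10^{-9}$ of $2/3$ \cite{AS05}.
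\end{itemize}

It is natural to ask whether these two statements extend to all Pisot units of degree at least three. We answer both questions in the negative. The first statement fails in every degree where it was not already known.

\begin{theorem}\label{thm:A}
For each $d\geq4$, there are infinitely many Pisot units $\beta$ of degree $d$ that do not satisfy (F) and have $\gamma(\beta)>0$. For $d=4$, one may take the dominant root of
\[
X^4-aX^3+X-1,\qquad a\geq6.
\]
For $d\geq6$, one may require $\gamma(\beta)$ to be arbitrarily close to $1$.
\end{theorem}

Our principal result is that no rational number is excluded as a value of $\gamma$.

\begin{theorem}\label{thm:B}
Let $\theta\in\Q\cap(0,1)$, and let $d\geq66$ with $d\equiv6\pmod{12}$. There are infinitely many Pisot units $\beta$ of degree $d$ that satisfy (F) and have
\[
\gamma(\beta)=\theta .
\]
\end{theorem}

Together with the quadratic examples above, this shows that $\gamma$ takes every rational value in $[0,1]$ on the set of Pisot units. To our knowledge, Theorem~\ref{thm:B} also gives the first exact non-zero values of $\gamma$ in degree larger than two.

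The irrationality proof in \cite{AFSS10} rests on the fact that the cubic tiles spiral around their rational boundary points. We build bases where the opposite happens. The conjugate of smallest modulus is real and negative, and the carries of the numeration system obey a threshold rule whose weights we can prescribe. We choose these weights so that the rule remembers the sign of $t-\theta$, however close the rational number $t$ is to $\theta$.

The paper is organised as follows. Section~\ref{sec:pasts} expresses pure periodicity in terms of carries. Section~\ref{sec:extremal} proves Theorem~\ref{thm:A} in degrees $4$ and $5$. Section~\ref{sec:large} sets up a local study near a rational point and completes the proof of Theorem~\ref{thm:A}. Section~\ref{sec:values} is devoted to Theorem~\ref{thm:B}.

\section{Beta-numeration, carries, and pasts}\label{sec:pasts}

\subsection{Carry coordinates}
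The coordinates used below go back to Hollander \cite{Hol96}, and are those of shift radix systems \cite{ABBPT05,KT14}.

\begin{notation}\label{not:P}
Throughout, $d\geq4$ and
\[
P(X)=X^d-aX^{d-1}-b_1X^{d-2}-\dots-b_{d-1}\in\Z[X],
\]
with $b_{d-1}=1$ and $a\geq2M+2$, where $M=\sum_j|b_j|$. Sums over $j$ run from $1$ to $d-1$ unless stated otherwise.
\end{notation}

By Rouch\'e's theorem, $P$ has $d-1$ roots in the open unit disc. Since $P(1)<0$, the last root $\beta$ is real and larger than $1$. Since $P(0)=-1$, the polynomial is irreducible, and $\beta$ is a Pisot unit of degree $d$. From $\beta=a+\sum_jb_j\beta^{-j}$ we get $|\beta-a|<1$. Put
\[
r_j=\sum_{k=j}^{d-1}b_k\beta^{j-1-k},\qquad r_d=0,\qquad \rho_j=\beta r_j,\qquad \eta=\frac{2M}{\beta-1}<1 .
\]
Then
\begin{equation}\label{eq:r}
\beta=a+r_1,\qquad \rho_j=b_j+r_{j+1},\qquad \sum_j|r_j|\leq\eta/2 .
\end{equation}
In particular $r_j$ is a monic integer polynomial of degree $j$ in $\beta$, so that $1,r_1,\dots,r_{d-1}$ is a basis of $\Z[\beta]$. For a real sequence $E=(E_m)$, we write
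\[
x_m(E)=E_m+\sum_jr_jE_{m+j}.
\]
The index $m$, called a \emph{position}, runs backwards in time. By \eqref{eq:r},
\begin{equation}\label{eq:digit}
\beta x_m(E)-x_{m-1}(E)=aE_m+\sum_jb_jE_{m+j}-E_{m-1}.
\end{equation}

Let $(G_m)_{m\in\Z}$ be the integer sequence defined by
\[
G_{m-1}=aG_m+\sum_jb_jG_{m+j},\qquad G_{-d}=1,\qquad G_{-d+1}=\dots=G_{-1}=0 .
\]
The recurrence can be run in both directions because $b_{d-1}=1$. We have $G_0=1$ and
\begin{equation}\label{eq:G}
\sum_{m\geq0}G_mz^m=-\frac1{P(z)},\qquad x_m(G)=\beta^{-d-m}.
\end{equation}

\subsection{Pasts and purely periodic points}

\begin{definition}[Pasts]
Let $t\in\Q\cap[0,1)$. A \emph{$t$-past} is a bounded sequence $E=(E_m)_{m\geq0}$ such that
\[
E_m\equiv tG_m \pmod 1\quad\text{and}\quad 0\leq x_m(E)<1\qquad(m\geq0).
\]
\end{definition}

\begin{lemma}\label{lem:past}
Every $t\in\Q\cap[0,1)$ has a $t$-past. Any $t$-past $E$ satisfies
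\begin{equation}\label{eq:bound}
-\eta\leq E_m<1+\eta .
\end{equation}
Moreover, $T_\beta(x_m(E))=x_{m-1}(E)$ for $m\geq1$, and each $x_m(E)$ is purely periodic.
\end{lemma}

\begin{proof}
Fix $n$, and let $E_m$ be the fractional part of $tG_m$ for $m>n$. The two conditions of the definition then determine $E_n,\dots,E_0$ in turn, and $|E_m|<2$ by \eqref{eq:r}. Each $E_m$ has finitely many possible values, so a diagonal extraction as $n\to\infty$ gives a $t$-past.

For any $t$-past, $\sup|E_m|\leq1+\frac\eta2\sup|E_m|$. Thus $\sup|E_m|<2$, and \eqref{eq:bound} follows. The right-hand side of \eqref{eq:digit} is an integer, whence $T_\beta(x_m(E))=x_{m-1}(E)$. Finally, the numbers $x_m(E)$ take finitely many values. One value occurs infinitely often; it is purely periodic, and every $x_m(E)$ is one of its iterates.
\end{proof}

There is a converse construction. Let $(x_m)_{m\in\Z}$ be a periodic orbit in $\Q(\beta)$, indexed so that $T_\beta(x_m)=x_{m-1}$. By \eqref{eq:r}, the map $T_\beta$ sends the point with coordinates $(\xi_0,\dots,\xi_{d-1})$ in the basis $1,r_1,\dots,r_{d-1}$ to a point with coordinates $(\xi,\xi_0,\dots,\xi_{d-2})$, where $\xi\equiv a\xi_0+\sum_jb_j\xi_j\pmod 1$. Hence there is a periodic rational sequence $E$ such that
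\begin{equation}\label{eq:converse}
x_m=x_m(E),\qquad E_{m-1}\equiv aE_m+\sum_jb_jE_{m+j}\pmod1\qquad(m\in\Z).
\end{equation}

\begin{proposition}\label{prop:F}
The $0$-pasts are the periodic sequences with values in $\{0,1\}$ that obey the rule
\begin{equation}\label{eq:rule}
E_m=1\iff\sum_j\rho_jE_{m+j}<0 .
\end{equation}
The numbers $x_0(E)$ attached to them are the purely periodic elements of $\Z[\beta]$. Property (F) holds if and only if the zero sequence is the only $0$-past.
\end{proposition}

\begin{proof}
A $0$-past has values in $\{0,1\}$ by \eqref{eq:bound}. It is periodic because the $x_m(E)$ run through a periodic orbit. For a sequence in $\{0,1\}$, the inequalities $0\leq x_m(E)<1$ amount to \eqref{eq:rule}. The second assertion follows from Lemma~\ref{lem:past} and \eqref{eq:converse}. The third one holds because all elements of $\Z[1/\beta]\cap[0,1)=\Z[\beta]\cap[0,1)$ are ultimately periodic \cite{Ber77,Sch80}.
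\end{proof}

Rules of the form \eqref{eq:rule} are known as neuronic equations \cite{Cai61}, from which we will borrow the word ``fire''. The next criterion is a version in coordinates of the theorem of Ito and Rao \cite{IR05}. For a $t$-past $E$, put
\[
D_i=\sum_{j\geq i}b_jE_{j-i}\qquad(1\leq i\leq d-2).
\]
The recurrence for $G$ gives $\sum_{j\geq i}b_jG_{j-i}=0$. Hence the $D_i$ are integers, and they do not change if a multiple of $G$ is subtracted from $E$.

\begin{proposition}\label{prop:criterion}
Let $t\in\Q\cap(0,1)$.
\begin{enumerate}
\item If $t<1-\eta$ and some $t$-past has $D_i>-1$ for all $i$, then $t$ is purely periodic.
\item If every $t$-past has $D_1<0$, then $t$ is not purely periodic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Extend $E$ by $E_{-1}=\dots=E_{-d+1}=0$ and $E_{-d}=t$, and write $x_m=x_m(E)$. Then $x_{-d}=t$, and \eqref{eq:digit} gives
\[
\beta x_{-d+1}-x_{-d}=E_0-t,\qquad \beta x_{-i}-x_{-i-1}=D_i\quad(1\leq i\leq d-2).
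\]
These integers are non-negative; for the first one, note that $E_0\geq-\eta>t-1$. Therefore $x_{-d+1},\dots,x_{-1}$ are non-negative, and they are at most $\eta$ by \eqref{eq:r}. As $\beta x_0-x_{-1}$ is also an integer, $t=T_\beta^d(x_0)$. We conclude by Lemma~\ref{lem:past}.

(2) If $t$ is purely periodic, apply \eqref{eq:converse} with $x_{-d}=t$. Then $E_m=tG_m$ for $-d\leq m\leq-1$, so that $E_m\equiv tG_m\pmod 1$ for all $m$. Thus $(E_m)_{m\geq0}$ is a $t$-past. Its number $D_1=\beta x_{-1}-x_{-2}$ is a digit, hence non-negative.
\end{proof}

\section{Extremal cycles}\label{sec:extremal}

\subsection{A sufficient condition without property (F)}
A non-zero cycle in $\Z[\beta]$ need not affect small rational numbers if its digits are extremal. The sign argument below is modelled on Akiyama's proof that a positive conjugate forces $\gamma(\beta)=0$ \cite[Proposition~5]{Aki98}. Here it leads to the opposite conclusion.

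\begin{proposition}\label{prop:extremal}
Let $c=\lfloor\beta\rfloor$. Assume that each non-zero purely periodic element of $\Z[\beta]$ has expansion $(c0)^\infty$ or $(0c)^\infty$. Assume also that $\beta$ has conjugates $\lambda$ and $\mu$ with $\lambda$ real and negative and $|\mu|<|\lambda|$. Then $\gamma(\beta)>0$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of positive rationals $t\to0$ that are not purely periodic. Choose a $t$-past $E$ for each of them. After extraction, for each $m$ the integer $E_m-tG_m$ is eventually equal to a constant $E_m^*\in\{0,1\}$. For fixed $m$ and small $t$, we then have
\begin{equation}\label{eq:star}
x_m(E)=x_m(E^*)+t\beta^{-d-m}.
\end{equation}
This gives $x_m(E^*)<1$, and $x_m(E^*)\geq0$ in the limit. So $E^*$ is a $0$-past. It is not zero, since otherwise all $D_i$ would vanish for small $t$, contrary to Proposition~\ref{prop:criterion}.

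For $m\geq1$, let $u_m$ and $u_m^*$ be the digits given by \eqref{eq:digit} for $E$ and $E^*$. Then $0\leq u_m\leq c$, while $u_m^*$ alternates between $0$ and $c$. We have
\[
x_0(E)=\beta^kx_k(E)-\sum_{m=1}^ku_m\beta^{m-1},
\]
where the $x_k(E)$ lie in a finite subset of $\Q(\beta)$, and similarly for $E^*$. Replace $\beta$ by a conjugate $z\in\{\lambda,\mu\}$ and let $k\to\infty$. By \eqref{eq:star} with $m=0$, and since $t$ is rational,
\[
t=\sum_{m\geq1}(u_m^*-u_m)z^{m+d-1}.
\]
Let $n$ be the first index with $u_n\neq u_n^*$. By \eqref{eq:star}, $n\to\infty$ as $t\to0$. For $z=\lambda$, all non-zero terms of the series have the same sign. Comparing with $z=\mu$, we get
\[
|\lambda|^{n+d-1}\leq t\leq\frac{c\,|\mu|^{n+d-1}}{1-|\mu|},
\]
which is impossible for large $n$.
\end{proof}

\subsection{Quartic and quintic examples}
We determine the $0$-pasts by following the states $E_{m+d-1}\cdots E_{m+1}$ under the rule \eqref{eq:rule}.

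\begin{proof}[Proof of Theorem~\ref{thm:A} for $d=4$]
Let $P=X^4-aX^3+X-1$ with $a\geq6$. Then $(b_1,b_2,b_3)=(0,-1,1)$ and
\[
r_1=\beta^{-3}-\beta^{-2},\qquad r_2=\beta^{-2}-\beta^{-1},\qquad r_3=\beta^{-1}.
\]
Thus $r_1$ and $r_2$ are negative and $r_1+r_2+r_3>0$. The transitions are
\[
001\to011\to111\to110\to100\to000,\qquad 010\leftrightarrow101 .
\]
The non-zero $0$-pasts are therefore the two alternating sequences, and (F) fails. By \eqref{eq:digit}, their digits are $0$ and $a-1$. Moreover $a-1=\lfloor\beta\rfloor$, because $r_1<0$.

As $P(0)<0<P(-1)$, there is a conjugate $\lambda=-y$ with $0<y<1$. It satisfies $ay^3=1+y-y^4$, so $y^3<1/3$. Since $\beta=a+r_1>a-1/25$,
\[
\beta y^3>1+y-y^4-y^3/25>1 .
\]
The moduli of the three conjugates have product $1/\beta<y^3$. One of them is thus smaller than $y$, and Proposition~\ref{prop:extremal} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} for $d=5$]
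For a large integer $B$, take $a=B^3$ and
\[
(b_1,b_2,b_3,b_4)=(1-B,-2,B,1).
\]
The sum in \eqref{eq:rule} has the sign of the integer $\sum_jb_jE_{m+j}$ whenever this integer is not zero. The integer vanishes only for the states $0000$ and $1111$, and for the latter the sum is $r_2+r_3+r_4>0$. The transitions are
\begin{gather*}
0001,\,1001\to0011\to0111\to1111\to1110\to1100\to1000\to0000,\\
1011\to0111,\qquad0110\to1100,\qquad0100\to1000,\\
0010\to0101\leftrightarrow1010\leftarrow1101 .
\end{gather*}
Again (F) fails, and the only non-zero cycle has digits $0$ and $a-1=\lfloor\beta\rfloor$. The function
\[
-P(-y)=1-By-2y^2+(B-1)y^3+B^3y^4+y^5
\]
is positive at $0$ and $1$, and negative at $2/B$. Hence $\beta$ has two distinct negative conjugates, and Proposition~\ref{prop:extremal} applies.
\end{proof}

\section{Bases with a very small negative conjugate}\label{sec:large}

\subsection{Local study near a rational point}
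From now on, $d\geq6$ is fixed and $P$ depends on an integer $B\to\infty$, in such a way that
\begin{equation}\label{eq:H}
b_{d-2}=B,\qquad a\sim B^{d-4/3},\qquad b_j=o(aB^{-j})\quad(j\leq d-3),\qquad M^2=o(a/B).
\end{equation}
In particular $\beta\sim a$, $\rho_j=b_j+O(\eta)$ and $M\eta=o(1/B)$. All asymptotic statements refer to $B\to\infty$, and are uniform in $t$, in the past and in the position. They may depend on $d$ and, in Section~\ref{sec:values}, on $\theta$.

\begin{lemma}\label{lem:ratio}
We have $G_m=-(1+o(1))BG_{m-1}$, uniformly for $m\geq1$.
\end{lemma}

\begin{proof}
Write $-P(z)=1+\sum_{i=1}^dc_iz^i$. Then $c_1=B$, $c_i=o(B^i)$ for $i\geq2$, and $G_m=-\sum_ic_iG_{m-i}$ for $m\geq1$. If $|G_k|\geq\frac B2|G_{k-1}|$ for $1\leq k<m$, then
\[
|G_m+BG_{m-1}|\leq|G_{m-1}|\sum_{i=2}^d|c_i|(2/B)^{i-1}=o(B)\,|G_{m-1}|.
\]
The lemma follows by induction.
\end{proof}

Fix a rational number $s\in[0,1)$, independent of $B$. Let $E$ be a $t$-past, where $t=s+\eps$ and $\eps\neq0$. We put
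\[
\delta_m=\eps G_m,\qquad \Delta_m=\beta\delta_m,\qquad f_m=E_m-\delta_m .
\]
Thus $f_m\equiv sG_m\pmod1$. By \eqref{eq:G}, we have $x_m(E)=f_m+y_m/\beta$, where
\begin{equation}\label{eq:y}
y_m=\Delta_m+\sum_j\rho_jE_{m+j}=\eps\beta^{1-d-m}+\sum_j\rho_jf_{m+j}.
\end{equation}

\begin{definition}[Types of positions]
A position $m\geq0$ is \emph{free} if $sG_m\in\Z$. A free position \emph{fires} if $f_m\geq1$, which is equivalent to $y_m<0$. A position is \emph{strong} if $|\Delta_m|\geq B^{3/2}$, and \emph{weak} if $|\Delta_m|\leq2B^{-1/2}$.
\end{definition}

\begin{lemma}\label{lem:facts}
The following hold for large $B$.
\begin{enumerate}
\item The number $\delta_m$ has the sign of $(-1)^m\eps$, and $|\Delta_m|$ increases to infinity with $m$. If $m+2$ is not strong, then $m$ is weak.
\item If $\delta_k=o(1)$, then $f_k\in[0,1]$. In that case $f_k$ is the fractional part of $sG_k$, except that $f_k=1$ if $k$ is free and fires.
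\item We have $\delta_{m+j}=o(1)$ for $j\leq d-3$ if $m$ is not strong, and for $j\leq d-1$ if $m$ is weak.
\item We have $\sum_{j\leq d-3}|\rho_j\delta_{m+j}|=o(|\Delta_m|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ratio}, $|\delta_{m+j}|\sim B^j|\Delta_m|/a$. This gives (1), and (3) with the bound $O(B^{-1/6})$. Together with \eqref{eq:H}, it also gives (4). Assertion (2) follows from \eqref{eq:bound}, because $f_k$ has a bounded denominator.
\end{proof}

All large positions are strong. This allows us to argue by descending induction on $m$.

\subsection{Examples in degree at least six}

\begin{proof}[Proof of Theorem~\ref{thm:A} for $d\geq6$]
Take $a=\lfloor B^{d-4/3}\rfloor$ and
\[
b_1=\dots=b_{d-4}=1,\qquad b_{d-3}=-1,\qquad b_{d-2}=B,\qquad b_{d-1}=1 .
\]
Then \eqref{eq:H} holds and $\eta=O(B/a)$. We have $-1<\rho_{d-3}<0$, the other $\rho_j$ are positive, and $\rho_{d-1}=1$. Since $2(d-3)>d-1$, the indicator function of the multiples of $d-3$ obeys \eqref{eq:rule}. Hence (F) fails. We show that $\gamma(\beta)\geq1-2B\eta$, which tends to $1$.

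Let $0<t<1-2B\eta$ be rational and let $E$ be a $t$-past. We take $s=0$, so that all positions are free. Let $m'$ be the largest odd position that is not strong, if there is one. We claim that the positions that fire are the strong odd ones, and possibly $m'$. In particular,
\begin{equation}\label{eq:run}
\text{if $k$ fires, then $k$ is odd and $k+2$ fires.}
\end{equation}

By \eqref{eq:y}, $y_m=\Delta_m+O(B)$ and $y_m\geq\Delta_m-1-o(1)$. This settles the strong positions, and the even ones with $\Delta_m\geq2$. Apart from $m'$, any other position $m$ has $|\Delta_m|\leq2$. Then $f_{m+j}\in\{0,1\}$ for $j\leq d-2$, and $f_{m+d-1}=O(B^{1/3})$. We assume the claim for larger positions and use $y_m>\sum_j\rho_jf_{m+j}$.
\begin{itemize}
\item If $f_{m+d-1}<0$, then $\delta_{m+d-1}\geq1-\eta$. The position $m+d-2$ is then odd and strong, so it fires, and $y_m\geq B-O(B^{1/3})>0$.
\item If $f_{m+d-1}\geq0$, the only term that can be negative is $\rho_{d-3}f_{m+d-3}$. When it is negative, $f_{m+d-1}\geq1$ by \eqref{eq:run}. So again $y_m>0$.
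\end{itemize}
This proves the claim.

It remains to check Proposition~\ref{prop:criterion}\,(1). We have $E_0\geq t$, so $D_{d-2}=BE_0+E_1>-1$. Suppose that $D_i\leq-1$ for some $i\leq d-3$, and put $m=d-3-i$. Then
\[
D_i=\sum_{k<m}E_k-E_m+BE_{m+1}+E_{m+2},
\]
and \eqref{eq:bound} gives $E_m\geq1-2B\eta$ and $E_k\leq2B\eta$ for $k<m$. If $m=0$, this forces $E_0=1+t$, whence $t<\eta$. If $m\geq1$, then $t\leq E_0\leq2B\eta$. In both cases $t=O(B^2/a)$, and $\delta_k=o(1)$ for $k\leq d-4$. Therefore $m$ fires, and it is odd.

Next, $\delta_{m+1}=o(1)$. This is clear for $m=1$. For $m\geq3$, we have $E_1=o(1)$, so that position $1$ does not fire; it is thus not strong, and Lemma~\ref{lem:facts}\,(3) applies. We get $f_k\geq0$ for $k\leq m+1$, $f_m=1$, and $f_{m+2}\geq1$ by \eqref{eq:run}. Hence $D_i=\sum_{j\geq i}b_jf_{j-i}\geq0$, a contradiction.
\end{proof}

\section{Rational values of the function gamma}\label{sec:values}

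Let $\theta=p/q\in(0,1)$ be in lowest terms, and let $d$ be as in Theorem~\ref{thm:B}. We put
\[
N=d+6,\qquad \tau=\theta-\frac1{2q},\qquad \sigma=\frac1{2q},\qquad w=B^{4/3},\qquad W=B^{30}.
\]

\subsection{Construction of the bases}
The polynomial
\[
K(z)=(1+z+z^2)(1-z^2+z^4)=1+z-z^3+z^5+z^6
\]
divides $1-z^{12}$, hence $1-z^N$. The quotient $(1-z^N)/K(z)$ has constant term $1$ and leading term $-z^d$. We require that
\begin{equation}\label{eq:cong}
-P(z)\equiv\frac{1-z^N}{K(z)}\pmod q .
\end{equation}
This fixes the class of each coefficient modulo $q$; in particular $B\equiv-1$. By \eqref{eq:G}, we then have, modulo $q$,
\begin{equation}\label{eq:pattern}
G_m\equiv
\begin{cases}
1&\text{if } m\equiv0,1,5,6\pmod N,\\
-1&\text{if } m\equiv3\pmod N,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Within these classes, we choose $a$ and nine of the $b_j$ at distance at most $q$ from the following values:
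\[
\begin{array}{c|c|c|c|c|c|c}
a&b_1&b_2&b_3,\ b_{10},\ b_{d-3}&b_4&b_5&b_{13},\ b_{15}\\ \hline
B^{d-4/3}&(1-\sigma+\sigma\tau)w&-w&w&\sigma\tau w&\sigma w&W
\end{array}
\]
The remaining $b_j$ with $j\leq d-3$ are chosen in $[1,B]$. Since $d\geq66$, condition \eqref{eq:H} holds and $\eta=o(B^{-34})$. Moreover $\rho_2<0$, and $\rho_j\geq1/2$ for $j\neq2$.

\begin{lemma}\label{lem:gcd}
For large $B$, these choices can be made in such a way that
\begin{equation}\label{eq:gcd}
\gcd(G_{11},G_{13})=\gcd(G_{12},G_{14})=q .
\end{equation}
\end{lemma}

\begin{proof}
The four numbers are multiples of $q$ by \eqref{eq:pattern}. With the notation of Lemma~\ref{lem:ratio}, $G_{11}$ and $G_{13}+c_{13}$ depend only on $c_1,\dots,c_{12}$. As $c_{13}=b_{d-14}$ runs through its class in $[1,B]$, the number $G_{13}/q$ runs through $H\geq\lfloor B/q\rfloor$ consecutive integers.

Let $n=|G_{11}|/q$, so that $1\leq n\leq B^{12}$. By inclusion and exclusion, at least $H\varphi(n)/n-2^{\omega(n)}$ of these integers are prime to $n$, where $\omega(n)$ counts the prime factors of $n$. Both $n/\varphi(n)$ and $2^{\omega(n)}$ are bounded by the number of divisors of $n$, which is $B^{o(1)}$. So a suitable $c_{13}$ exists. We then choose $c_{14}=b_{d-15}$ in the same way.
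\end{proof}

We fix such a polynomial for each large $B\equiv-1\pmod q$. For a sequence $E$, put
\begin{multline*}
L_m(E)=(1-\sigma+\sigma\tau)E_{m+1}-E_{m+2}+E_{m+3}+\sigma\tau E_{m+4}+\sigma E_{m+5}\\
+E_{m+10}+E_{m+d-3}+\frac Ww\,(E_{m+13}+E_{m+15}).
\end{multline*}
If the terms involved are $O(1)$, then
\begin{equation}\label{eq:L}
\sum_jb_jE_{m+j}=wL_m(E)+O(B),
\end{equation}
and the same holds with $\rho_j$ in place of $b_j$. For a sequence with non-negative terms, we note that
\begin{equation}\label{eq:stop}
E_{m+2}=E_{m+4}=E_{m+10}=1\implies L_m(E)\geq\sigma\tau>0 .
\end{equation}

\begin{proposition}\label{prop:hasF}
For large $B$, the number $\beta$ satisfies (F).
\end{proposition}

\begin{proof}
Let $E$ be a $0$-past with $E_m=1$ for some $m$. Since $\rho_2$ is the only negative weight, \eqref{eq:rule} gives $E_{m+2}=1$, and then $E_{m+2k}=1$ for all $k\geq0$. By \eqref{eq:L} and \eqref{eq:stop}, this contradicts \eqref{eq:rule}. We conclude by Proposition~\ref{prop:F}.
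\end{proof}

\subsection{Firing rules}
We use the notation of Section~\ref{sec:large} with $s=0$ or $s=\theta$, and write $L_m=L_m(f)$. For $s=0$, all positions are free. For $s=\theta$, the positions that are not free are
\[
n,\quad n+1,\quad n+3,\quad n+5,\quad n+6\qquad(n\text{ a multiple of }N).
\]
When Lemma~\ref{lem:facts}\,(2) applies to them, $f$ takes there the respective values
\[
\theta,\quad\theta,\quad1-\theta,\quad\theta,\quad\theta .
\]
Recall that $d$ and $N$ are even.

The mechanism is a competition between two events. A firing at the even position $n+4$ prevents the odd positions $n-1,n-3,n-5$ from firing. In turn, a firing at $n-5$ prevents the position $n-N+4$ from firing. We will see that the sign of $t-\theta$ decides which event prevails.

\begin{lemma}\label{lem:rules}
Let $s\in\{0,\theta\}$, let $B$ be large, and let $m$ be a free position.
\begin{enumerate}
\item[(a)] Let $m$ be strong. If $\delta_m>0$, then $m$ does not fire. If $\delta_m<0$, and if $m+13$ and $m+15$ are free and do not fire, then $m$ fires.
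\item[(b)] Suppose that $m$ is weak, or that $m$ is not strong and $\delta_m>0$. If $f_{m+2}=0$ or $L_m>0$, then $m$ does not fire.
\item[(c)] If $m$ is weak and $L_m<0$, then $m$ fires.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All weights other than $\rho_{13}$ and $\rho_{15}$ are $O(w)$, and $w=o(B^{3/2})$. By \eqref{eq:y} and \eqref{eq:bound}, $y_m\geq\Delta_m-O(w)$, which gives the first assertion. Under the hypotheses of the second one, $E_{m+13}\leq\delta_{m+13}$ and $E_{m+15}\leq\delta_{m+15}$. Lemma~\ref{lem:facts}\,(4) then gives $y_m\leq(1+o(1))\Delta_m+O(w)<0$.

For (b) and (c), note that $f_{m+j}\in[0,1]\cap q^{-1}\Z$ for $j\leq d-3$. Hence, if $L_m\neq0$, then $|L_m|$ is bounded below by a positive constant independent of $B$.

Suppose first that $m$ is weak. Then $f_{m+j}\in[0,1]$ for all $j\leq d-1$, and $y_m=wL_m+O(B)$ by \eqref{eq:y} and \eqref{eq:L}. This settles the cases $L_m>0$ and $L_m<0$. If $f_{m+2}=0$, then
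\[
y_m=\eps\beta^{1-d-m}+\sum_{j\neq2}\rho_jf_{m+j}.
\]
For $s=0$, this is positive because $\eps=t>0$. For $s=\theta$, one of the positions $m+1,\dots,m+d-1$ is not free, so that the sum is at least $1/(2q)$. Again $y_m>0$.

In the remaining case of (b), we have $\Delta_m>2B^{-1/2}$. Under either hypothesis, $\sum_{j\leq d-3}\rho_jf_{m+j}\geq0$. By Lemma~\ref{lem:facts}\,(4) and \eqref{eq:bound}, we get $y_m\geq(1+o(1))\Delta_m-o(1/B)>0$.
\end{proof}

\subsection{Lower bound for $\gamma(\beta)$}
We begin with the pasts of numbers to the left of $\theta$.

\begin{lemma}\label{lem:left}
Let $s=\theta$ and $\eps<0$. Then no free odd position fires. For every multiple $n\geq0$ of $N$, at least one of the positions $n+4$ and $n+14$ fires.
\end{lemma}

\begin{proof}
Here $\delta_m>0$ for odd $m$, and $\delta_m<0$ for even $m$. We first prove the assertion on $n$, assuming that no free odd position larger than $n$ fires. Suppose that $n+14$ does not fire. By rule (a) of Lemma~\ref{lem:rules}, it is not strong. So all positions up to $n+12$ are weak. By rule (b), the positions $n+12$, $n+10$ and $n+8$ successively fail to fire. Consequently
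\[
L_{n+4}=(1-\sigma+\sigma\tau)\theta-\theta=-\sigma(1-\tau)\theta<0,
\]
and $n+4$ fires by rule (c).

We now show by descending induction that no free odd position $m$ fires. Rule (a) applies if $m$ is strong. If $m$ is not strong and $m+2$ is free, then $f_{m+2}=0$ and rule (b) applies. The only other possibility is $m=n-1$, with $n$ a multiple of $N$. By the first part, $f_{n+4}=1$ or $f_{n+14}=1$. Thus
\[
L_{n-1}\geq(1-\sigma+\sigma\tau)\theta-\theta+\sigma\tau(1-\theta)+\sigma=\sigma(\tau-\theta+1)>0,
\]
and rule (b) applies again.
\end{proof}

\begin{proposition}\label{prop:lower}
For large $B$, every rational number $t\in(0,\theta)$ is purely periodic.
\end{proposition}

\begin{proof}
We have $t<1-\eta$. Let $E$ be a $t$-past. For $i\geq3$, we have $D_i\geq-M\eta>-1$. By Proposition~\ref{prop:criterion}, it suffices to derive a contradiction from the assumption that $D_1\leq-1$ or $D_2\leq-1$.

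\smallskip\noindent\emph{Reduction to a neighbourhood of $k/q$.}
If $D_1\leq-1$, then $b_{13}E_{12}+b_{15}E_{14}\leq O(w)$. With \eqref{eq:bound}, this shows that $E_{12}$ and $E_{14}$ are $o(B^{-28})$. By \eqref{eq:gcd}, $q=uG_{12}+vG_{14}$ with integers $u,v=O(B^{14})$. Hence
\[
qt\equiv uE_{12}+vE_{14}\pmod1,\qquad uE_{12}+vE_{14}=o(B^{-14}).
\]
If $D_2\leq-1$, the same argument applies to $E_{11}$ and $E_{13}$. In both cases,
\[
t=\frac kq+\eps,\qquad 0\leq k\leq p,\qquad \eps=o(B^{-14}).
\]
In particular, $\eps G_m=o(1)$ for $0\leq m\leq14$.

\smallskip\noindent\emph{The case $k\geq1$.}
By \eqref{eq:pattern} and \eqref{eq:bound}, $E_0$ and $E_1$ are $k/q+o(1)$, and $E_3=1-k/q+o(1)$. Setting $E_{-1}=0$, we get from \eqref{eq:L} and \eqref{eq:bound}
\begin{align*}
D_2/w&\geq\sigma(1-k/q)-o(1),\\
D_1/w&\geq\sigma(\tau-k/q)+\sigma E_4+(W/w)E_{14}-o(1).
\end{align*}
Thus $D_2>0$. If $k<p$, then $k/q<\tau$ and $D_1>0$. If $k=p$, then $\eps<0$. Lemma~\ref{lem:left} with $n=0$ shows that $E_4$ or $E_{14}$ is $1+o(1)$, and again $D_1>0$.

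\smallskip\noindent\emph{The case $k=0$.}
We take $s=0$. By descending induction, rules (a) and (b) show that no even position fires. By rule (a), all strong odd positions then fire. Let $m'$ be the largest odd position that is not strong, if there is one. The odd positions $m<m'$ are weak, and we see by descending induction that they do not fire. Indeed, either $f_{m+2}=0$, or $m+2=m'$ fires and $L_m>0$ by \eqref{eq:stop}. Consequently, if position $1$ fires, then so do positions $3$ and $9$.

Now $E_0=t$, so that $D_2\geq b_2t-M\eta>-1$. If position $1$ does not fire, then $E_1=\delta_1<0$ and $D_1\geq-M\eta>-1$. If it fires, then $E_1,E_3,E_9$ are all $1+o(1)$, and $D_1/w\geq\sigma\tau-o(1)>0$.

In every case we have reached a contradiction.
\end{proof}

\subsection{Upper bound for $\gamma(\beta)$}

\begin{proposition}\label{prop:upper}
For each large $B$, there are rational numbers $t>\theta$, arbitrarily close to $\theta$, that are not purely periodic.
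\end{proposition}

\begin{proof}
Let $\ell$ be a positive multiple of $N$. Choose a rational number $\eps>0$ such that
\[
B^{3/2}\leq\beta\eps\,|G_{\ell-5}|\leq\tfrac32B^{3/2},
\]
and put $s=\theta$ and $t=\theta+\eps$. Note that $\eps\to0$ as $\ell\to\infty$. The strong positions are those with $m\geq\ell-5$, and all positions $m\leq\ell-7$ are weak. We have $\delta_m>0$ for even $m$, and $\delta_m<0$ for odd $m$.

Let $E$ be any $t$-past. For $n=\ell,\ell-N,\dots,N$, we prove the statement
\[
\mathrm{R}(n):\quad\text{the position $n-5$ fires, and no free even position larger than $n-5$ fires.}
\]
The statement $\mathrm{R}(\ell)$ follows from rule (a), since $\ell+8$ and $\ell+10$ are free and even. Let $n$ be a multiple of $N$ with $0\leq n<\ell$, and assume $\mathrm{R}(n+N)$.

\smallskip\noindent\emph{Even positions.}
We show by descending induction that no free even position $m$ with $\max(0,n-4)\leq m<n+N-5$ fires. If $m+2$ is free, then $f_{m+2}=0$ and rule (b) applies. Otherwise $m=n+4$ or $m=n-2$. Since $(n+4)+(d-3)=n+N-5$ and this position fires,
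\[
L_{n+4}\geq-\sigma(1-\tau)\theta+1>0 .
\]
If $n>0$, we also have
\[
L_{n-2}\geq-\theta+\theta+\sigma(1-\theta)>0 .
\]
So rule (b) applies in these two cases as well.

\smallskip\noindent\emph{The positions $n+7$ and $n+9$.}
Suppose that one of them, say $m$, fires. The positions $m,m+2,\dots,m+10$ are free and weak. Repeated use of rule (b) shows that they all fire. Then $L_m>0$ by \eqref{eq:stop}, contrary to rule (b). Hence $f_{n+7}=f_{n+9}=0$.

\smallskip\noindent\emph{The positions $n-1$, $n-3$ and $n-5$.}
All the terms of $L_{n-1}$ are now known, and
\begin{equation}\label{eq:gate}
L_{n-1}=(1-\sigma+\sigma\tau)\theta-\theta+\sigma\tau(1-\theta)=\sigma(\tau-\theta)<0 .
\end{equation}
If $n>0$, the position $n-1$ fires by rule (c). As $2\sigma=1/q\leq1-\theta$, we get
\[
L_{n-3}=-1+\theta+\sigma\tau\theta<0,
\]
so that $n-3$ fires. Then
\[
L_{n-5}=-1+\sigma\tau+\sigma\theta+\theta<0,
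\]
so that $n-5$ fires. This proves $\mathrm{R}(n)$.

Finally, take $n=0$. The positions $0,\dots,d-2$ are weak, and \eqref{eq:L} and \eqref{eq:gate} give
\[
D_1=\sum_jb_jf_{j-1}=\sigma(\tau-\theta)w+O(B)<0 .
\]
This holds for every $t$-past. By Proposition~\ref{prop:criterion}\,(2), $t$ is not purely periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Each large $B\equiv-1\pmod q$ yields a Pisot unit $\beta$ of degree $d$, and $\beta\to\infty$ with $B$. This number satisfies (F) by Proposition~\ref{prop:hasF}. Propositions~\ref{prop:lower} and~\ref{prop:upper} give $\gamma(\beta)=\theta$.
\end{proof}

\section{Perspectives}

Two questions remain open. The first one is to find the condition that should replace (F). By Theorem~\ref{thm:A}, the existence of a non-zero cycle in $\Z[\beta]$ does not decide whether $\gamma(\beta)$ vanishes. Proposition~\ref{prop:extremal} suggests that what matters is the position of the corresponding tiles with respect to the direction of the conjugates of smallest modulus. Is there an algorithm that decides whether $\gamma(\beta)>0$?

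The second question concerns the algebraic nature of $\gamma(\beta)$. We have not tried to minimise the degree $66$, and we do not know the least degree in which a Pisot unit can have $\gamma(\beta)\in\Q\cap(0,1)$. In particular, totally real cubic units are covered neither by the irrationality theorem of \cite{AFSS10} nor by our construction. Our method also gives no information on whether $\gamma(\beta)$ can be transcendental, for instance for the smallest Pisot number.

\end{document}
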